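\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{times}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Twisted reality and conformal rescaling]{Twisted reality and conformal rescaling of Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B34, 58B32, 46L87}

\begin{abstract}
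We prove that every spectral triple whose real structure is twisted by a bounded selfadjoint operator is a conformal rescaling of a real spectral triple. For an unbounded twist that normalises the von Neumann algebra, a canonical rescaling restores the ordinary order-one condition and preserves both the metric and the $K$-homology class. Neither hypothesis can be dropped. We also determine which scaling twists of the quantum cones occur in spectral triples.
\end{abstract}
\maketitle

\section{Introduction}

The real structure of Connes \cite{Co} is usually lost when the Dirac operator is rescaled by a noncommutative conformal factor. Brzezi\'nski, Ciccoli, D\k{a}browski and Sitarz \cite{BCDS} therefore allowed the axioms to be twisted by a selfadjoint operator $\nu$. They showed that rescaling a real spectral triple by a positive invertible element of $JAJ^{-1}$ gives a twisted real one, that twisted reality admits fluctuations, and that it holds algebraically for a Dirac operator on the quantum cones. The notion was later related in \cite{BDS} to the real twisted spectral triples of \cite{LM}. It was extended to several twists and to more general conformal factors in \cite{DS}, where the cones still appear as an algebraic example, and it was applied to finite geometries \cite{DS2,YL} and to the Hodge--de Rham operator \cite{DDM}. These results construct twisted real structures. The closest result in the opposite direction that we know is due to Magee and D\k{a}browski \cite[\S2]{MD}: a twist with $\nu=\pm\nu^*=\pm\nu^{-1}$ can be absorbed into $J$. For such twists the order-one condition is already the ordinary one.

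In this note we prove a converse to the conformal construction \cite[Proposition~3.1]{BCDS}. Theorem~\ref{thm.bounded} describes all twisted real spectral triples with bounded $\nu$: each is a conformal rescaling of a real spectral triple with the same $KO$-dimension, the same $K$-homology class and a bi-Lipschitz equivalent metric. Theorem~\ref{thm.main} deals with unbounded twists for which $|\nu|^{it}$ normalises $A''$, as it does, for instance, whenever the twist acts diagonalisably on $A$. There is then a canonical conformal factor, not invertible in general, whose removal leaves a spectral triple with the ordinary order-one condition and exactly the same metric. The underlying observation is that a bounded one-form implements the twist by a group with semibounded generator, so that the Borchers--Arveson theorem \cite{Bo,Ar} makes the twist inner on the support of the one-forms.

One would like to conclude that every twisted real spectral triple is a rescaled real one. We show that this is false for unbounded twists, already over two points, and that such twists can change the possible values of the index. We also show that the hypothesis of Theorem~\ref{thm.main} is needed. Finally, we prove that the twist of the quantum cones used in \cite{BCDS} occurs in no spectral triple, whereas its inverse occurs in one of $KO$-dimension two.

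\section{Removing the twist}

\subsection{Twisted real spectral triples}

Throughout, $A$ is a $*$-subalgebra of $B(H)$ containing the identity. In a spectral triple $(A,H,D)$ the operator $D$ is selfadjoint with compact resolvent, and each $a\in A$ preserves $\Dom D$ and has a bounded commutator with $D$. Given an antiunitary $J$ we write $x_J=JxJ^{-1}$. Primes denote commutants.

\begin{definition}[\cite{BCDS}]\label{def}
Let $(A,H,D)$ be a spectral triple, $J$ an antiunitary with $J^2=\epsilon=\pm1$, and $\nu$ an injective selfadjoint operator such that
\begin{equation}\label{reg}
\nu_J=\nu^{-1},\qquad \hat\nu(a)\,\nu\subset\nu\, a\quad(a\in A),
\end{equation}
for an algebra automorphism $\hat\nu$ of $A$. We call $(A,H,D,J,\nu)$ a {\em twisted real spectral triple} if, for all $a,b\in A$ and a sign $\epsilon'$,
\begin{gather}
[a,b_J]=0,\label{o0}\\
[D,a]\,\hat\nu(b)_J=\hat\nu^{-1}(b)_J\,[D,a],\label{o1}\\
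DJ\nu=\epsilon'\nu JD\quad\text{on }H_0.\label{tc}
\end{gather}
Here $H_0$ is a given $A$-invariant core for $D$ on which both sides of \eqref{tc} are defined. The case $\nu=1$ is that of a {\em real spectral triple}.
\end{definition}

In the even case the grading $\gamma$ commutes with $A$ and $\nu^2$ and anticommutes with $D$. Following \cite{MD} we require $\gamma\nu J=\epsilon''\nu J\gamma$. This is the condition of \cite{BCDS} whenever $\gamma$ commutes with $\nu$, in particular for $\nu>0$.

Conformal rescaling rests on the following computation, cf.\ \cite{BCDS,DS}. Let $\nu$ be bounded with $\nu_J=\nu^{-1}$, let $h\in A'$ be positive and invertible, and let $J_0$ be an antiunitary such that
\begin{equation}\label{conf}
D=hD_0h,\qquad \nu J=hJ_0h^{-1}.
\end{equation}
Then $J_0^2=\epsilon$, and taking adjoints gives $J\nu=h^{-1}J_0h$. Hence
\begin{equation}\label{transport}
\begin{gathered}
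(\nu^{\pm1}b\,\nu^{\mp1})_J=h^{\mp1}J_0bJ_0^{-1}h^{\pm1},\qquad [D,a]=h[D_0,a]h,\\
DJ\nu-\epsilon'\nu JD=h(D_0J_0-\epsilon'J_0D_0)h .
\end{gathered}
\end{equation}
Thus \eqref{o0}--\eqref{tc} are equivalent to the untwisted conditions for $(D_0,J_0)$. The computation is algebraic, so it also applies to unbounded $h$ and $\nu$ on a domain preserved by all the operators involved.

We fix the notation
$$
M=A'',\qquad R=JMJ^{-1}\subset M',\qquad \nu=s|\nu|,\qquad \sigma_{it}(x)=|\nu|^{it}x|\nu|^{-it}.
$$
By \eqref{reg}, both $s$ and $|\nu|^{it}$ commute with $J$.

\begin{definition}
The twist $\nu$ is {\em normalising} if $\sigma_{it}(M)=M$ for all $t\in\RR$.
\end{definition}

Two standard facts will be used. First, for bounded $x,y$ and $\alpha>0$, the inclusion $y|\nu|^\alpha\subset|\nu|^\alpha x$ holds if and only if $\sigma_{it}(x)$ extends to a bounded weakly continuous function $\sigma_z(x)$ on the strip $0\le\re z\le\alpha$, holomorphic inside, with $\sigma_\alpha(x)=y$; likewise for $\alpha<0$ \cite[9.24]{SZ}. Second, by the Blaschke condition,
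\begin{itemize}
\item[(U)] a holomorphic function on $\re z>0$ that is bounded by $Ce^{C\re z}$ and vanishes at $z=2,4,6,\ldots$ vanishes identically.
\end{itemize}

\begin{lemma}\label{lem.norm}
Suppose that $A$ is generated as a $*$-algebra by elements $b$ such that $\|\hat\nu^n(b)\|\le C_b^{\,n}$ for all $n\ge1$. Then $\nu$ is normalising. In particular, bounded twists are normalising.

For every normalising twist, $s$ and $|\nu|^{it}$ normalise both $M$ and $R$.
\end{lemma}

\begin{proof}
Let $w\in M'$. Since $\hat\nu^{2n}(b)|\nu|^{2n}\subset|\nu|^{2n}b$, the function $\sigma_z(b)$ exists for $\re z\ge0$. By the three lines theorem its norm is at most $\max(\|b\|,C_b^{2n})$ for $\re z\le 2n$. The commutator $[w,\sigma_z(b)]$ vanishes at $z=2n$, and hence everywhere by (U). So $\sigma_{it}(b)\in M$ for all $t$.

Now let $\nu$ be normalising and $a\in A$. By \eqref{reg}, $\sigma_1(a)=s\hat\nu(a)s$. The function $[w,\sigma_z(a)]$ vanishes on the imaginary axis, and therefore at $z=1$. Thus $sAs\subset M$ and $sMs=M$. Conjugation by $J$ gives the statements about $R$.
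\end{proof}

\subsection{The conformal factor}

In this subsection $(A,H,D,J,\nu)$ is a twisted real spectral triple with a normalising twist. Let $R_0$ consist of those $m\in R$ for which $\sigma_z(m)$ is entire and $\|\sigma_z(m)\|\le Ce^{C|\re z|}$ for some $C$. This $*$-algebra is invariant under all $\sigma_z$ and under conjugation by $s$. It is weakly dense in $R$, since it contains $\int f(t)\sigma_{it}(m)\,dt$ whenever $m\in R$ and $f$ has a smooth, compactly supported Fourier transform. Set
$$
Y=\{y\in B(H)\mid ym=\sigma_2(m)\,y\ \text{ for all } m\in R_0\}.
$$
This is an $R'$-bimodule, invariant under conjugation by $s$ and $|\nu|^{it}$. It is closed under adjoints because $\sigma_2(m)^*=\sigma_{-2}(m^*)$.

\begin{lemma}\label{lem.Y}
For all $a\in A$, $[D,a]\in Y$.
\end{lemma}

\begin{proof}
We may assume that $a^*=-a$, so that $\omega=[D,a]$ is selfadjoint. It follows from \eqref{reg} that $A$ preserves $\Dom\nu^{-1}$ and that
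$$
b_J\,\nu\subset\nu\,\hat\nu(b)_J,\qquad b_J\,\nu^{-1}\subset\nu^{-1}\hat\nu^{-1}(b)_J\qquad(b\in A).
$$
As \eqref{tc} makes sense on $H_0$, we have $H_0\subset\Dom\nu$ and $DH_0\subset\Dom\nu^{-1}$. Hence $\omega H_0\subset\Dom\nu^{-1}$. Condition \eqref{o1} now says that
$$
\<\nu^{-1}\omega\eta,\,m\,\nu\xi\>=\<\nu\eta,\,m\,\nu^{-1}\omega\xi\>\qquad(\xi,\eta\in H_0)
$$
for $m=b_J$. Both sides are weakly continuous in $m$, so the identity holds for all $m\in R$. Since $sRs=R$, it remains true with $|\nu|$ in place of $\nu$. For $m\in R_0$ it then reads $\omega\,\sigma_{-1}(m)=\sigma_1(m)\,\omega$.
\end{proof}

We use the Borchers--Arveson theorem \cite{Bo,Ar}, \cite[Theorem~3.2.46]{BR} in the following form. {\em If $T$ is a positive injective contraction and the group $T^{it}$ normalises a von Neumann algebra, then this algebra contains a positive injective contraction $r$ such that $r^{it}$ and $T^{it}$ implement the same automorphisms of it.}

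\begin{proposition}\label{prop.r}
There is a positive contraction $r\in R$, whose support projection $e$ is central in $R$, such that
\begin{gather}
r^{it}m=\sigma_{2it}(m)\,r^{it}\qquad(m\in R,\ t\in\RR),\label{inner}\\
Y=rR',\qquad \|rx\|=\|x\|\quad(x\in eR').\label{free}
\end{gather}
It is the greatest selfadjoint contraction in $Y$, and it commutes with $\nu$.
\end{proposition}

Here and below, complex powers of a positive operator are zero on its kernel.

\begin{proof}
Let $y\in Y$ be a selfadjoint contraction, with polar decomposition $y=u|y|$ and support $p_y$. For $m\in R_0$ the identity
\begin{equation}\label{power}
|y|^z\,m=\sigma_{2z}(m)\,|y|^z
\end{equation}
holds at $z=2,4,\ldots$, because $|y|^2=y^2$. By (U) and strong continuity it holds whenever $\re z\ge0$. The case $z=0$ gives $p_y\in R'$, and the case $z=1$ then gives $u\in R'$. For imaginary $z$, \eqref{power} extends to all $m\in R$.

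Let $e$ be the supremum of the projections $p_y$. It lies in $R'$ and is fixed by conjugation with the unitaries of $R'$, so it is central. It is also fixed by $\sigma_{it}$. The algebra $Re$ acts normally and faithfully on $\bigoplus_y p_yH$. On this space $T=\bigoplus_y|y|$ is a positive injective contraction, and $T^{it}$ implements $\sigma_{2it}$. The Borchers--Arveson theorem yields a positive contraction $r\in Re$ with support $e$ that satisfies \eqref{inner}.

We normalise $r$ by dividing it by the least selfadjoint central element of $Re$ that majorises it. The quotient is again a positive contraction with support $e$ satisfying \eqref{inner}, and by minimality it has norm one on every nonzero central summand of $Re$. In other words, for $0<\delta<1$ the spectral projection $1_{(\delta,1]}(r)$ now has central support $e$. Consequently
\begin{equation}\label{meet}
1_{(\delta,1]}(r)\,f\neq0\quad\text{for every nonzero projection } f\in eR'.
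\end{equation}
Analytic continuation of \eqref{inner} gives $r\in Y$, and so $rR'\subset Y$.

Take $y=u|y|$ as above. By \eqref{inner}, $\sigma_{2it}(r)=r$, so $r$ commutes with $|y|$ by \eqref{power}. The joint functional calculus defines a positive selfadjoint operator $x_0=r^{-1}|y|$ on $p_yH$. By \eqref{inner} and \eqref{power}, $x_0^{it}$ commutes with $R$, so the spectral projections of $x_0$ lie in $eR'$. If $\lambda>0$ and $f=1_{(\lambda,\infty)}(x_0)\ne0$, then $|y|\ge\lambda\delta$ on the range of the projection in \eqref{meet}. Letting $\delta\to1$, we find that $x_0$ is bounded and $\|x_0\|\le\|y\|$. Hence $y=rx$, where $x=ux_0\in eR'$ is selfadjoint and $\|x\|\le\|y\|$.

By linearity $Y=rR'$. For $x\in eR'$, the last estimate applied to a multiple of $r|x|$ gives $\|x\|\le\|\,r|x|\,\|=\|rx\|\le\|x\|$. It also shows that $y\le r$ for every selfadjoint contraction $y\in Y$. Being the greatest such element, $r$ commutes with $s$ and with $|\nu|^{it}$.
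\end{proof}

We define the {\em conformal factor} $k\in A''$ of the twist by
$$
k_J=r^{1/2}+1-e .
$$
It is a positive injective contraction, it commutes with $\nu$, and it depends only on $A$, $J$ and $\nu$.

\subsection{The order-one condition}

\begin{theorem}\label{thm.main}
Let $(A,H,D,J,\nu)$ be a twisted real spectral triple with a normalising, possibly unbounded, twist. Let $k$ be its conformal factor, and let $D_1=k_J^{-1}Dk_J^{-1}$ on its natural domain. Then:
\begin{enumerate}
\item $(A,H,D_1)$ is a spectral triple, $D$ is the closure of $k_JD_1k_J$, and
$$[[D_1,a],b_J]=0\qquad(a,b\in A);$$
\item $\|[D_1,a]\|=\|[D,a]\|$ for all $a\in A$, so the two spectral distances coincide;
\item $D_1$ and $D$ define the same $K$-homology class, with the same grading in the even case, and $(D_1-i)^{-1}$ lies in the ideal of $B(H)$ generated by $(D-i)^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
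Put $h=k_J$. By Lemma~\ref{lem.Y} and \eqref{free},
$$
[D,a]=h^2x_a,\qquad x_a\in eR',\qquad \|x_a\|=\|[D,a]\| .
$$
For $0\le t\le1$ let $h_t=1-t+th\ge h$, and consider the symmetric operator $D^{(t)}=h_t^{-1}Dh_t^{-1}$ with domain
$$
\{h_t\xi\mid \xi\in\Dom D,\ D\xi\in h_tH\}.
$$
The operators $D\mp ih_t^2$ are injective, since $\mathrm{Im}\<\xi,(D\mp ih_t^2)\xi\>=\mp\|h_t\xi\|^2$. They have the form $(1+K)(D-i)$ with $K$ compact, so they are invertible by the Fredholm alternative. Substitution shows that $D^{(t)}\mp i$ is onto, with
\begin{equation}\label{res}
(D^{(t)}\mp i)^{-1}=h_t\,(D\mp ih_t^2)^{-1}h_t .
\end{equation}
Therefore $D^{(t)}$ is densely defined and selfadjoint. Its resolvent lies in the ideal generated by $(D-i)^{-1}$ and is norm continuous in $t\in[0,1]$.

The operator $hD_1h$ is the restriction of $D$ to $\{\xi\in\Dom D\mid D\xi\in hH\}$. This space is a core for $D$, because $D-ih^2$ maps it onto the dense subspace $hH$.

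Each $h_t\in R$ commutes with $a$ and $x_a$. If $D\xi\in h_tH$, then also $Da\xi=aD\xi+h^2x_a\xi\in h_tH$. Thus $a$ preserves $\Dom D^{(t)}$, and
$$
[D^{(t)},a]=(h_t^{-1}h)^2\,x_a .
$$
At $t=1$ this gives $[D_1,a]=x_a\in R'$, which proves (1) and (2).

Since $h$ is injective, the contractions $h_t^{-1}h$ are strongly continuous on the whole of $[0,1]$. Together with \eqref{res}, this shows that the family $D^{(t)}$ is an unbounded Kasparov module on $C([0,1],H)$. Its bounded transform \cite{BJ} is a homotopy between the Fredholm modules of $D$ and $D_1$. A grading commutes with $M$ and, up to sign, with $sJ$. It therefore commutes with $R$, and anticommutes with every $D^{(t)}$.
\end{proof}

For invertible conformal factors, invariance of the $K$-homology class is known in much greater generality; see \cite{MR}.

\subsection{Bounded twists}

For a bounded twist the remaining condition \eqref{tc} can be untwisted too. The resulting factorisation of $\hat\nu$ is an instance of the polar decomposition of automorphisms studied by Gardner and Okayasu \cite{Ga,Ok}.

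\begin{theorem}\label{thm.bounded}
Let $(A,H,D_0,J_0)$ be a real spectral triple, write $x^\circ=J_0xJ_0^{-1}$, and let $k,c,s$ be commuting bounded operators such that
\begin{itemize}
\item[(a)] $k\in A''$ is positive and invertible;
\item[(b)] $c\in A'$ is positive and invertible, and $c^\circ=c^{-1}$;
\item[(c)] $s=s^*=s^{-1}=s^\circ$ and $sAs=k^{-1}Ak$.
\end{itemize}
Then
\begin{equation}\label{normal}
D=ck^\circ D_0\,k^\circ c,\qquad J=sJ_0,\qquad \nu=s\,c^2\,k^{-1}k^\circ
\end{equation}
define a twisted real spectral triple with the same signs. A grading of the real triple that commutes with $c$ is a grading of the twisted one.

Conversely, every twisted real spectral triple with a bounded twist, even or odd, is of this form. The operators $D_0$ and $D$ have the same $K$-homology class, and one can arrange that
\begin{equation}\label{lip}
\|\nu\|^{-1}\|[D,a]\|\le\|[D_0,a]\|\le\|\nu\|\,\|[D,a]\|\qquad(a\in A).
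\end{equation}
\end{theorem}

\begin{proof}
For any positive invertible $h\in A'$, formula \eqref{res} and the homotopy following it show that $D$ defines a spectral triple if and only if $h^{-1}Dh^{-1}$ does, and that their classes agree.

Given (a)--(c), the operator $k^\circ$ commutes with $k$, $c$, $s$ and $A$. Hence $\nu$ is selfadjoint, $\nu_J=\nu^{-1}$, and $\nu A\nu^{-1}=sk^{-1}Aks=A$. With $h=ck^\circ$ we have
$$
hJ_0h^{-1}=c^2k^\circ k^{-1}J_0=\nu J .
$$
This is \eqref{conf}, and the first assertion follows from \eqref{transport}. A grading that commutes with $c$ commutes with $h$ and $\nu^2$, which gives the second.

For the converse, $\nu$ is normalising by Lemma~\ref{lem.norm}, and $\|\nu^{-1}\|=\|\nu\|$. Since $\nu^2\in Y$, Proposition~\ref{prop.r} gives
$$
r\ge\|\nu\|^{-2}\nu^2\ge\|\nu\|^{-4}.
$$
So $e=1$ and the conformal factor $k$ is invertible. Let $s$ be the sign of $\nu$. The operators $s$, $|\nu|$, $k$, $k_J$ commute, and we set
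$$
c=\big(|\nu|\,k\,k_J^{-1}\big)^{1/2},\qquad J_0=sJ,\qquad D_0=c^{-1}D_1c^{-1}.
$$
Then $k^\circ=k_J$, $c^\circ=c_J=c^{-1}$ and $s^\circ=s$, and \eqref{normal} holds. By \eqref{inner}, $k_J^{it}$ implements $\sigma_{it}$ on $R$, while $k$ commutes with $R$. Hence $c\in R'$, and conjugation by $J$ gives $c\in M'$. It follows that $A=\nu A\nu^{-1}=sk^{-1}Aks$, so (a)--(c) hold. As above we obtain \eqref{conf} with $h=ck^\circ$. Since $\nu$ is bounded, \eqref{tc} extends from $H_0$ to $\Dom D$. By \eqref{transport}, $(A,H,D_0,J_0)$ is a real spectral triple. A grading commutes with $|\nu|$, $M$ and $R$, hence with $c$ and $h$, and it satisfies $\gamma J_0=\epsilon''J_0\gamma$.

Finally, $\nu^2=r\,(c^4k^{-2})$ with $c^4k^{-2}\in R'$ and $k\le1$. By \eqref{free}, $\|c\|^4\le\|c^4k^{-2}\|=\|\nu\|^2$. As $\|c^{-1}\|=\|c\|$, the estimate \eqref{lip} follows from Theorem~\ref{thm.main}(2).
\end{proof}

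The case $c=s=1$, $k\in A$ of \eqref{normal} is \cite[Proposition~3.1]{BCDS}, and the case $c=k=1$ is that of the selfadjoint involutive twists of \cite{MD}.

\begin{remark}\label{rem.fluct}
The map $\alpha_0\mapsto\alpha=h\alpha_0h$ is an isomorphism between the bimodules of one-forms of $D_0$ and $D$, and \eqref{conf} gives
$$
D+\alpha+\epsilon'\nu\alpha_J\nu=h\,(D_0+\alpha_0+\epsilon'\alpha_0^\circ)\,h .
$$
So for bounded $\nu$ all the twisted fluctuations of \cite{BCDS} are rescaled ordinary fluctuations. For the conformal twists of \cite{BCDS} a correspondence of this kind was noted in \cite{DS2}.
\end{remark}

\begin{remark}
In \cite{DS} a bounded twist need not implement an automorphism of $A$. One asks instead that $\rho_\pm(b)=(\nu^{\pm1}b\,\nu^{\mp1})_J$ lie in $A'$ and that $[D,a]\rho_+(b)=\rho_-(b)[D,a]$. For selfadjoint $\nu$ such a triple is still a rescaled real one, in the sense of \eqref{conf}, provided $A''$ is injective. Indeed, there is then a conditional expectation $E:B(H)\to A'$. Applying it to $\nu^2\rho_+(b)=\rho_-(b)\nu^2$, we get $g\rho_+(b)=\rho_-(b)g$ for the positive invertible operator $g=E(\nu^2)$. With $S=\nu J$, so that $S^2=\epsilon$, this says that $SgS^*\in A'$. Then $h=(g+SgS^*)^{1/2}\in A'$ satisfies $Sh^2S^*=h^2$. Hence $J_0=h^{-1}Sh$ is antiunitary, and \eqref{transport} applies.
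\end{remark}

\section{Examples}

The first two examples have unbounded normalising twists, and exhibit an analytic and a topological obstruction to extending Theorem~\ref{thm.bounded}. The third shows that Theorem~\ref{thm.main} fails without its hypothesis. In all three, \eqref{o0}--\eqref{tc} follow from \eqref{transport} on $H_0$, with $J_0=J$ and $\nu=hh_J^{-1}$ for an operator $h$ that commutes with $h_J$. We end with the quantum cones.

\subsection{Two points}

On $\CC^4$ let $J$ be complex conjugation followed by reversal of the coordinates, let $p=\diag(1,0,0,0)$, and let
$$
B=\begin{pmatrix}1&1&0&0\\1&1&1&0\\0&1&1&1\\0&0&1&1\end{pmatrix},\qquad
B^{-1}=\begin{pmatrix}1&0&-1&1\\0&0&1&-1\\-1&1&0&0\\1&-1&0&1\end{pmatrix}.
$$
This is a real spectral triple, with Dirac operator $B$, over $A=\CC1+\CC p$. On $H=\bigoplus_{n\ge1}\CC^4$, with $H_0$ the finite sequences and with $p$ and $J$ acting in each summand, put
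$$
h_n=\diag(n,n^{-1},n^2,n^2),\qquad D=\bigoplus_n h_nBh_n,\qquad \nu=\bigoplus_n h_n(h_n)_J^{-1}.
$$

\begin{proposition}
These data form a twisted real spectral triple with $\hat\nu=\id$. There is no real spectral triple $(A,H,D_0,J_0)$ for which $D=hD_0h$ and $hJ\nu=J_0h$ on $H_0$, where $h$ is an injective selfadjoint operator that commutes with $A$ and has $H_0$ as a core.
\end{proposition}

\begin{proof}
The displayed inverse shows that $\|h_n^{-1}B^{-1}h_n^{-1}\|=O(1/n)$, so $D$ has compact resolvent. Moreover $[h_nBh_n,p]=[B,p]$, so $[D,p]$ is bounded.

Let $u=2p-1$, and let $K$ be the average of $wDw$ over $w\in\{1,u,u_J,uu_J\}$. It is obtained by deleting the entries $(1,2)$, $(2,1)$, $(3,4)$, $(4,3)$ of $B$. The resulting matrix is singular, so $H_0\cap\ker K$ is infinite-dimensional.

Suppose that $D_0,J_0,h$ exist. Since $u_JJ\nu=J\nu u$ and $J\nu H_0=H_0$, we have $hu_J=u^\circ h$ on $H_0$. Let $K_0$ be the average of $wD_0w$ over $w\in\{1,u,u^\circ,uu^\circ\}$. Then
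$$
\<\eta,K\xi\>=\<h\eta,K_0h\xi\>\qquad(\xi,\eta\in H_0).
$$
As $h$ is injective and $hH_0$ is dense, $\ker K_0$ is infinite-dimensional. But $K_0$ is a bounded selfadjoint perturbation of $D_0$, and so has compact resolvent.
\end{proof}

\begin{remark}
The operator $K$ is the twisted fluctuation $D+\alpha+\nu\alpha_J\nu$ by the selfadjoint one-form $\alpha=u[D,p]$. Hence the boundedness of $\nu\alpha_J\nu$, which is used in the proof of \cite[Proposition~2.3]{BCDS}, is a necessary assumption there when $\nu$ is unbounded.
\end{remark}

\subsection{Riemann surfaces}

In a real spectral triple with $\epsilon''=-1$, the operator $J$ exchanges the two graded parts of $\ker D$, so the index vanishes. By Theorem~\ref{thm.bounded} the index also vanishes for every bounded twist.

\begin{proposition}
Let $L$ be a hermitian holomorphic line bundle over a closed Riemann surface $\Sigma$, equipped with a compatible metric and a spin structure. The Dirac operator $D_L$ with coefficients in $L$ admits a twisted real structure over $C^\infty(\Sigma)$ of $KO$-dimension two, with $\hat\nu=\id$. If $\deg L\ne0$, no real spectral triple of that $KO$-dimension has the $K$-homology class of $D_L$.
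\end{proposition}

\begin{proof}
Let $D_0$, $J$, $\gamma$ be the spin Dirac operator, the charge conjugation and the chirality. Choose a nonzero meromorphic section $t$ of $L$, and let $Z$ be its finite set of zeros and poles. The section $t/|t|$ trivialises $L$ unitarily off $Z$, and so identifies the two Hilbert spaces of spinors. Let $H_0$ consist of the smooth spinors that vanish near $Z$. It is a core for $D_L$, because points have zero $H^1$-capacity in dimension two.

On positive spinors $D_L$ is a constant multiple of the $\bar\partial$-operator, which in this trivialisation equals $|t|\,\bar\partial\,|t|^{-1}$. Hence $D_L=hD_0h$ on $H_0$, where $h=|t|^{-\gamma}$. Since $J\gamma=-\gamma J$, we have $h_J=h^{-1}$, and $\nu=h^2$ is the required twist. By the Riemann--Roch theorem the index of $D_L$ is $\deg L$.
\end{proof}

\subsection{A twist that is not normalising}

The next construction combines Stieltjes' indeterminate log-normal moment problem with the Dirac operators of Christensen and Ivan \cite{CI}.

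\begin{proposition}\label{prop.wild}
There is a twisted real spectral triple for which assertion {\rm(1)} of Theorem~\ref{thm.main} fails for every positive injective $k\in A''$.
\end{proposition}

\begin{proof}
In $L^2(\RR)$ let
$$
f_n(u)=e^{nu-u^2/2}\quad(n\in\ZZ),\qquad g(u)=e^{-u^2/2}\sin2\pi u .
$$
The substitution $u\mapsto u+n/2$ shows that $\<g,f_n\>=0$ for all $n$. Let $F$ be the fermionic Fock space over $L^2(\RR)$, with vacuum $\Omega$ and second quantisation $\Gamma$, and let $1_\pm$ be the indicator functions of the two half-lines. Put
$$
\psi(f)=a^*(1_+f)+a(1_-\bar f),\qquad T=\Gamma(e^{-|u|}).
$$
The $\psi(f)$ satisfy the canonical anticommutation relations, $T$ is a positive injective contraction, and
$$
\psi(f_n)\,T=T\,\psi(f_{n+1}),\qquad T^{it}\psi(f)T^{-it}=\psi(e^{-itu}f).
$$
Let $B_j$ be the finite-dimensional $*$-algebra generated by the $\psi(f_n)$ with $|n|\le j$, and let $B=\bigcup_jB_j$. The first relation and its adjoint show that $bT=T\theta(b)$ defines an automorphism $\theta$ of $B$, and that $TB\Omega=B\Omega$. By the Weierstrass theorem the functions $1_\pm f_n$ are total in $L^2(\RR)$. Normally ordered products of the generators lie in $B$ and map $\Omega$ to the exterior products of these functions. Hence $B\Omega$ is dense in $F$, and it is a core for $T^{-1}$.

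The operator $w=\Gamma(-1)\psi(g)^*$ satisfies $[w,\psi(f)]=\<g,f\>\Gamma(-1)$ and commutes with every $\psi(f)^*$. So $w\in B'$. However $\<g,e^{-itu}f_0\>\neq0$ for some $t$. Thus the group $T^{it}$ does not normalise $B''$.

Let $Q_j$ be the projection onto $B_j\Omega\ominus B_{j-1}\Omega$, with $B_{-1}=0$. Put $\Lambda=\sum_j\lambda_jQ_j$, where $1\le\lambda_0<\lambda_1<\cdots$ tend to infinity so fast that $\sum_j\lambda_j^{-1/4}\|T^{-1}Q_j\|<\infty$. An element $b\in B_j$ commutes with $Q_l$ for $l>j$, so $[\Lambda,b]$ is bounded. Some such commutator is nonzero, because the eigenvector $\Omega$ is cyclic. On $H=F\otimes\bar F$ take $A=B\otimes1$ and
\begin{gather*}
J(\xi\otimes\bar\eta)=\eta\otimes\bar\xi,\qquad D_0=\Lambda\otimes1+1\otimes\bar\Lambda,\\
h=1\otimes\bar T,\qquad \nu=T^{-1}\otimes\bar T .
\end{gather*}
Then $(A,H,D_0,J)$ is a real spectral triple. The algebraic tensor product $H_0$ of $B\Omega$ with its conjugate is a core for $\nu$, so \eqref{reg} holds with $\hat\nu=\theta$. The symmetric operator $hD_0h$ maps $H_0$ onto itself. Its inverse is the restriction of the compact operator $WD_0^{-1/2}W^*$, where $W=h^{-1}D_0^{-1/4}$ is bounded by the choice of the $\lambda_j$. Therefore its closure $D$ is selfadjoint with compact resolvent. As $[D,b\otimes1]=[\Lambda,b]\otimes\bar T^2$, we obtain a twisted real spectral triple.

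If assertion (1) held for $k=k_1\otimes1$, then $[\Lambda,b]\otimes\bar T^2\in k_J^2R'$ for all $b$. Apply to the first factor a normal functional equal to $1$ on some $[\Lambda,b]$. This gives $T^2=k_1^2x$ with $k_1\in B''$ and $x\in B'$, where $x$ is necessarily positive and injective. Then $T^{2it}=k_1^{2it}x^{it}$ normalises $B''$, a contradiction.
\end{proof}

This example is still a rescaling by an element of $A'$. We do not know whether such a more general factor can restore the order-one condition for every twist that is not normalising.

\subsection{Quantum cones}

Let $0<q<1$ and $N\ge1$. The $*$-algebra $\cO(C^N_q)$ has generators $x=x^*$ and $y$, and relations
$$
xy=q^{2N}yx,\qquad yy^*=\prod_{l=0}^{N-1}(1-q^{-2l}x),\qquad y^*y=\prod_{l=1}^{N}(1-q^{2l}x).
$$
The case $N=1$ is the quantum disc. For $\mu>0$ let $\theta_\mu$ be the automorphism
$$
x\mapsto x,\qquad y\mapsto\mu y,\qquad y^*\mapsto\mu^{-1}y^* .
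$$
The algebraic spectral triple of \cite[Proposition~3.4]{BCDS} has $\hat\nu=\theta_\mu$ with $\mu=q^N$.

\begin{theorem}
Let $\mu\neq1$. There is a twisted real spectral triple over a nonzero unital $*$-representation of $\cO(C^N_q)$, with twist implementing $\theta_\mu$, if and only if $\mu>1$. In that case it can be chosen faithful and of $KO$-dimension two.
\end{theorem}

In particular, no choice of inner product, Dirac operator or real structure turns the example of \cite{BCDS} into a twisted real spectral triple with the same $\hat\nu$.

\begin{proof}
Suppose that such a triple exists with $\mu<1$. If $x\xi=t\xi$ with $t>1$ and $\xi\neq0$, the relations show that $y^*\xi$ is a nonzero eigenvector of $x$ with eigenvalue $q^{-2N}t$. Iteration contradicts the boundedness of $x$. So $x$ has no eigenvalue greater than $1$. It follows that $y$ is injective, and so is the norm limit
$$
f=\lim_{n\to\infty}y^{*n}y^n=\lim_{n\to\infty}\prod_{l=1}^{nN}(1-q^{2l}x).
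$$
In particular the norms $\|y^n\|$ are bounded. By \eqref{o1},
$$
y_J^n\,[D,a]=\mu^{2n}[D,a]\,y_J^n\longrightarrow0 .
$$
Hence $f_J[D,a]=0$, and $[D,a]=0$ for all $a$. The finite-dimensional eigenspaces of $D$ are therefore subrepresentations. On each of them $y$ is invertible and $y^{-1}xy=q^{2N}x$, so $x=0$. Thus $y$ is a unitary on $H$, and it has a unit eigenvector $\xi$. By \eqref{reg} and selfadjointness, $y^*\nu y=\mu\nu$. The spectral measure of $\nu$ in the state $\xi$ is then a probability measure on $\RR\setminus\{0\}$ invariant under dilation by $\mu$, which is impossible.

Now let $\mu>1$ and $\kappa=\mu^{-1/N}<1$. On $\ell^2(\NN\times\NN\times\ZZ)$, with basis $|j,n,m\>$, define
\begin{gather*}
z|j,n,m\>=\sqrt{1-q^{2j+2}}\;|j+1,n,m\>,\\
\nu|j,n,m\>=\kappa^{n-j-m}|j,n,m\>,\qquad I|j,n,m\>=|n,j,-m\>,
\end{gather*}
with $I$ antilinear. Then $x=1-zz^*$ and $y=z^N$ give a multiple of the standard faithful representation, $\nu$ implements $\theta_\mu$, and $I\nu I=\nu^{-1}$.

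For $v=(n,m)\in\NN\times\ZZ$ put
$$
\alpha_v=\kappa^{2n+2\max(-m,0)}\le1,\qquad \beta_v=\kappa^{n-m}.
$$
Partition $\NN\times\ZZ$ into pairs $\{v,v'\}$ so that the $l$-th pair satisfies
\begin{equation}\label{pairs}
\alpha_v\alpha_{v'}\beta_v\beta_{v'}\ge l .
\end{equation}
To do so, enumerate $\NN\times\ZZ$ and at each step pair the first unused $v$ with an unused $v'=(0,m')$, where $m'$ is sufficiently large. On the span of the basis define the symmetric operators
$$
P|j,v\>=j\alpha_v|j,v\>,\qquad Q|j,v\>=\beta_v\beta_{v'}|j,v'\>,
$$
and write $X^\sharp=\nu IXI\nu$, so that $X^{\sharp\sharp}=X$. A direct computation gives
$$
P^\sharp|j,n,m\>=n\,\alpha_{(n,m)}|j,n,m\>,\qquad Q^\sharp|j,n,m\>=\kappa^{2n}|j',n,m'\>,
$$
where $(j',-m')$ is the partner of $(j,-m)$. Both $P^\sharp$ and $Q^\sharp$ are bounded.

Tensor with $\CC^2$, let $H_0$ be the span of the basis, and let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices. Set
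\begin{gather*}
D=(P-P^\sharp)\otimes\tau_1+(Q-Q^\sharp)\otimes\tau_2,\\
J(\xi_+,\xi_-)=(-I\xi_-,I\xi_+),\qquad \gamma=1\otimes\tau_3 .
\end{gather*}
Then $J^2=-1$, and $J$ anticommutes with each $\tau_i$. Hence $\nu D_J\nu=D$ on $H_0$, which is \eqref{tc} with $\epsilon'=1$, and the signs are those of $KO$-dimension two.

The algebra $A$ acts only on the index $j$, and $JAJ^{-1}$ only on the index $n$. This gives \eqref{o0}. The operators $Q$ and $P^\sharp$ commute with $A$, while $Q^\sharp$ and $[P,z]$ are bounded. So all $[D,a]$ are bounded. Let $r$ be multiplication by $\kappa^{2n}$. Each of $P$ and $Q^\sharp$ is the product of $r$ with an operator acting only on the indices $j$ and $m$. Since $r\,\theta_\mu^2(b)_J=b_J\,r$, condition \eqref{o1} follows.

Finally, $D$ is a bounded symmetric perturbation of $P\otimes\tau_1+Q\otimes\tau_2$. The latter is a direct sum of hermitian $4\times4$ blocks, labelled by $j$ and by the number $l$ of the pair $\{v,v'\}$. The eigenvalues of a block are, up to sign, the singular values of
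$$
\begin{pmatrix}j\alpha_v&i\beta\\ i\beta&j\alpha_{v'}\end{pmatrix},\qquad \beta=\beta_v\beta_{v'} .
$$
The smaller singular value is the modulus of the determinant divided by the norm. By \eqref{pairs} it is at least
$$
\frac{j^2\alpha_v\alpha_{v'}+\beta^2}{j+\beta}\ \ge\ \tfrac12\,\alpha_v\alpha_{v'}(j+\beta)\ \ge\ \tfrac12\,(\alpha_v\alpha_{v'}\,j+l).
$$
Only finitely many of these numbers lie below any given bound. Hence $D$ is essentially selfadjoint on $H_0$ and has compact resolvent.
\end{proof}

The twist just constructed is normalising by Lemma~\ref{lem.norm}. Its conformal factor is multiplication by $\kappa^{j}$, so the operator $k$ of Theorem~\ref{thm.main} can indeed fail to be invertible.

\begin{thebibliography}{99}

\bibitem{Ar} W.\ Arveson, {\em On groups of automorphisms of operator algebras}, J.\ Funct.\ Anal.\ 15 (1974), 217--243.

\bibitem{BJ} S.\ Baaj and P.\ Julg, {\em Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I 296 (1983), 875--878.

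\bibitem{Bo} H.-J.\ Borchers, {\em Energy and momentum as observables in quantum field theory}, Comm.\ Math.\ Phys.\ 2 (1966), 49--54.

\bibitem{BR} O.\ Bratteli and D.\ W.\ Robinson, {\em Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.

\bibitem{BCDS} T.\ Brzezi\'nski, N.\ Ciccoli, L.\ D\k{a}browski and A.\ Sitarz, {\em Twisted reality condition for Dirac operators}, Math.\ Phys.\ Anal.\ Geom.\ 19 (2016), Art.\ 16; arXiv:1601.07404.

\bibitem{BDS} T.\ Brzezi\'nski, L.\ D\k{a}browski and A.\ Sitarz, {\em On twisted reality conditions}, Lett.\ Math.\ Phys.\ 109 (2019), 643--659; arXiv:1804.07005.

\bibitem{CI} E.\ Christensen and C.\ Ivan, {\em Spectral triples for AF $C^*$-algebras and metrics on the Cantor set}, J.\ Operator Theory 56 (2006), 17--46.

\bibitem{Co} A.\ Connes, {\em Noncommutative geometry and reality}, J.\ Math.\ Phys.\ 36 (1995), 6194--6231.

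\bibitem{DDM} L.\ D\k{a}browski, F.\ D'Andrea and A.\ M.\ Magee, {\em Twisted reality and the second-order condition}, arXiv:1912.13364.

\bibitem{DS2} L.\ D\k{a}browski and A.\ Sitarz, {\em Twisted reality condition for spectral triple on two points}, arXiv:1605.03760.

\bibitem{DS} L.\ D\k{a}browski and A.\ Sitarz, {\em Spectral triples with multitwisted real structure}, J.\ Noncommut.\ Geom.\ 16 (2022), 625--635.

\bibitem{Ga} L.\ T.\ Gardner, {\em On isomorphisms of $C^*$-algebras}, Amer.\ J.\ Math.\ 87 (1965), 384--396.

\bibitem{LM} G.\ Landi and P.\ Martinetti, {\em On twisting real spectral triples by algebra automorphisms}, Lett.\ Math.\ Phys.\ 106 (2016), 1499--1530.

\bibitem{MD} A.\ M.\ Magee and L.\ D\k{a}browski, {\em Gauge transformations of spectral triples with twisted real structures}, arXiv:2009.11814.

\bibitem{MR} A.\ Masters and A.\ Rennie, {\em Conformal transformations and equivariance in unbounded KK-theory}, arXiv:2412.17220.

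\bibitem{Ok} T.\ Okayasu, {\em A structure theorem of automorphisms of von Neumann algebras}, T\^ohoku Math.\ J.\ 20 (1968), 199--206.

\bibitem{SZ} \c{S}.\ Str\u{a}til\u{a} and L.\ Zsid\'o, {\em Lectures on von Neumann Algebras}, Abacus Press, 1979.

\bibitem{YL} Z.-K.\ You and B.-S.\ Lin, {\em Connes spectral distance on twisted fuzzy torus}, arXiv:2608.01110.

\end{thebibliography}

\end{document}
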